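\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Torsion Points of Characteristic Varieties of Line Arrangements with at Most Quadruple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rank one local systems of finite order on the complement of a complex line arrangement whose points have multiplicity at most four. We show that the isolated points of the characteristic varieties with nontrivial monodromy around every line have order bounded by an absolute constant. We also show that the first Betti number of every local system of sufficiently large prime order is determined by the intersection lattice. The bounds do not depend on the number of lines. We apply our results to give combinatorial formulas for the first Betti numbers of congruence covers and of Hirzebruch surfaces.
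\end{abstract}

\section{Introduction}

The characteristic varieties of a line arrangement are the jump loci for the first cohomology of its complement with coefficients in rank one local systems. They control the Betti numbers of abelian covers (\cite{lib}), and it is a long-standing problem whether they are determined by the intersection lattice. Their positive-dimensional components come from pencils of curves (\cite{arapura}), and their isolated points have finite order (\cite{acm}). The components through the trivial character are combinatorial (\cite{ly,fy}), but Suciu showed in \cite{suciu} that there can be others.

Most progress concerns the local systems attached to the Milnor fiber, which have the same monodromy around every line. Papadima and Suciu computed their cohomology in \cite{ps} when all points are double or triple. Xie, Yu and Zheng proved in \cite{xyz} that, unless the lines are concurrent, such a local system can only have nonzero first cohomology if its order is at most five.

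For arbitrary monodromies there are combinatorial vanishing criteria, such as those of Xie in \cite{xie}, but there is no absolute bound on the order. Papini and Salvetti found in \cite{papini} isolated points of unbounded order for the arrangements formed by the sides and axes of a regular $n$-gon. These arrangements have a point of multiplicity $n$. This raises the question of whether a bound on the multiplicities gives a bound on the orders.

In this paper, we answer that question affirmatively for multiplicities at most four and characters with nontrivial monodromy around every line. For the same arrangements, we solve the combinatorial problem for all characters of large prime order. The main step is to show that such local systems have boundedly many distinct monodromy eigenvalues when their first cohomology is nonzero. In the last section we apply this to abelian covers.

We do not settle the combinatorial problem in general. Even for quadruple points, our formula does not cover characters of small order, nor all characters of composite order. Our constants are not explicit.

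\subsection{Setup}

Let $\cA$ be an arrangement of $d$ lines in $\P^2=\C\P^2$, with complement $U$. Let $\xi_H$ be a linear form defining $H\in\cA$. The \emph{multiplicity} $d_P$ of a point $P$ is the number of lines of $\cA$ through it. For a character $\chi:\pi_1(U)\to\C^*$, let
$$h(\chi)=\dim H^1(U,\C_\chi),\qquad \cV_k=\{\chi\mid h(\chi)\geq k\}.$$

Suppose that $\chi$ has finite order $m>1$. Its value on a meridian of $H$ is $\exp(2\pi i a_H)$, with $a_H\in\Q/\Z$. We call $a_H$ the \emph{value} of $H$. Let $b_H\in[0,1)$ represent $a_H$, and let $b_P=\sum_{H\ni P}b_H$.

\begin{defn}
The \emph{support} of $\chi$ is $\cB=\{H\in\cA\mid a_H\neq0\}$, and $\chi$ has \emph{full support} if $\cB=\cA$. A point $P$ is \emph{resonant} if it lies on a line of $\cB$ and $b_P\in\Z$. A line of $\cA\setminus\cB$ is \emph{inner} if it meets the lines of $\cB$ only at resonant points.
\end{defn}

Note that a resonant point lies on at least two lines of $\cB$.

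A pencil $f:\P^2\dashrightarrow\P^1$ is \emph{primitive} if its general member is irreducible. By \cite{ly,fy}, the positive-dimensional components $R$ of the first resonance variety of $\cA$ correspond bijectively to the primitive pencils having $k_R\geq3$ members that are unions of lines of $\cA$. The correspondence is $R=f^*H^1(f(U),\C)$, so $\dim R=k_R-1$. The map $f^*$ identifies $\Hom(\pi_1(f(U)),\C^*)$ with the subtorus $T_R=\exp(R)$. We call the spaces $R$ \emph{resonance components}. They are defined by the cohomology ring of $U$, so $R$, $T_R$ and $k_R$ are determined by the intersection lattice.

\subsection{Cyclic covers and logarithmic forms}\label{sscover}

Fix $H_1\in\cA$, let $w=\prod_H(\xi_H/\xi_{H_1})^{b_H}$, and let $U'\to U$ be the cyclic cover of degree $m$ on which $w$ is single-valued. Its deck group $G$ has a generator $\gamma$ with $\gamma^*w=\zeta w$, where $\zeta=e^{2\pi i/m}$.

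Let $Y$ be the blow-up of $\P^2$ at all the multiple points of $\cA$, with exceptional curves $E_P$. Let $S$ be a smooth projective $G$-equivariant compactification of $U'$, with simple normal crossing boundary and with a morphism to $Y$. The normalization of $Y$ in $U'$ has quotient singularities, so every curve contracted by $S\to Y$ is rational. We write $C_P$ for the normalization of the union of the curves of $S$ that map onto $E_P$.

For $\sigma\in(\Z/m)^*$, let $\Omega^{\log}_\sigma$ be the space of logarithmic $1$-forms $\omega$ on $S$ with $\gamma^*\omega=\zeta^\sigma\omega$, and let $\Omega_\sigma$ be the subspace of holomorphic ones. These spaces do not depend on the choice of $S$. An \emph{eigenform} is a nonzero element of some $\Omega^{\log}_\sigma$. By \cite{deligne}, logarithmic forms are closed, and
\begin{equation}\label{eqhodge}
h(\chi)=\dim H^1(U',\C)_\zeta=\dim\Omega_1^{\log}+\dim\Omega_{-1},
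\qquad
H^1(S,\C)_{\zeta^\sigma}=\Omega_\sigma\oplus\overline{\Omega_{-\sigma}}.
\end{equation}
The residue divisors of logarithmic forms are exactly the complex combinations of boundary components whose class in $H^2(S,\C)$ is zero. We will also use that a dominant morphism of smooth connected varieties is injective on $H^1(-,\C)$.

\subsection{Overview of the main results}

In Section \ref{sforms} we study eigenforms near the lines of $\cB$. In Section \ref{spencils} we show that a character with few values and large order gets all of its cohomology from one pencil. The number of values is bounded in Section \ref{svalues}, where the three theorems below are proved.

We say that $\cA$ \emph{satisfies $(*_M)$} if its points have multiplicity at most $M$, and at most $d^2/(8M^5)$ of them have multiplicity at least five. Every arrangement with at most quadruple points satisfies $(*_4)$.

\begin{theorem}\label{thvalues}
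For every $M$ there is a number $r(M)$ with the following property. If $\cA$ satisfies $(*_M)$, and $\chi$ has finite order, full support and $h(\chi)>0$, then the $a_H$ take at most $r(M)$ distinct values.
\end{theorem}

\begin{theorem}\label{thisolated}
For every $M$ there is a number $N(M)$ with the following property. If $\cA$ satisfies $(*_M)$ and $k\geq1$, then every isolated point of $\cV_k$ with full support has order at most $N(M)$.
\end{theorem}

For prime orders we can remove the hypothesis on the support.

\begin{theorem}\label{thcomb}
There is an absolute constant $N$ with the following property. Let $\cA$ have points of multiplicity at most four, and let $\chi$ have finite order $m>N$. Suppose that $m$ is prime, or that $m$ is coprime to $6$ and $\chi$ has full support. Then $\chi$ lies in at most one of the subtori $T_R$, and
$$
h(\chi)=\begin{cases}k_R-2&\text{if }\chi\in T_R,\\ 0&\text{if $\chi$ lies in no }T_R.\end{cases}
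$$
In particular, $h(\chi)$ is determined by the intersection lattice and the values $a_H$.
\end{theorem}

\section{Eigenforms near the support}\label{sforms}

Let $Y_0$ be the blow-up of $\P^2$ at the resonant points, and let $B_0\subset Y_0$ be the strict transform of the union of the lines of $\cB$. The strict transforms of the inner lines are disjoint from $B_0$. Inner lines were studied by Artal Bartolo in \cite{artal}; we include the facts that we need.

\begin{lem}\label{lemnear}
Let $\omega$ be an eigenform.
\begin{enumerate}
\item The form $\omega$ is holomorphic near the preimage of $B_0$ in $S$, and it restricts to zero on every curve in that preimage.
\item If $\omega$ is not holomorphic, then there is an inner line.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the residue divisor of $\omega$. Since $G$ acts on $\omega$ by a faithful character, no component of $Z$ has a nontrivial stabilizer. This excludes the curves lying over a line of $\cB$, over a line that is not inner, or over $E_P$ with $P$ on a line of $\cB$. Thus each component of $Z$ lies over an inner line or is contracted in $Y_0$.

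Let $Z'$ be the part of $Z$ contracted to points of $B_0$. It is disjoint from the rest of $Z$, and $Z$ is numerically trivial. Hence $Z'$ has zero intersection with each of its components. The intersection form on contracted curves is negative definite, so $Z'=0$. If there are no inner lines, the same argument gives $Z=0$.

A curve in the preimage of $B_0$ lies over a line of $\cB$, or over $E_P$ with $b_P\notin\Z$, or is contracted in $Y$. In the first two cases it is fixed pointwise by a nontrivial element of $G$. In the third it is rational. In all cases $\omega$ restricts to zero on it.
\end{proof}

\begin{rem}\label{remprim}
Let $K\subset S$ be a compact analytic subset of dimension at most one. Suppose that $\omega$ is holomorphic near $K$ and restricts to zero on every curve of $K$. At each point of $K$, the local primitive of $\omega$ vanishing at that point vanishes on the germ of $K$. These primitives glue to a unique germ of holomorphic function $F$ along $K$, with $dF=\omega$ and $F|_K=0$.
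\end{rem}

For a holomorphic eigenform $\omega$, let $X_\omega$ be the set of multiple points $P$ on lines of $\cB$ such that $\omega|_{C_P}\neq0$. These points are resonant by Lemma \ref{lemnear}. The next lemma uses the form $i\omega\wedge\overline\omega$ as in \cite{xyz}; compare also \cite[Theorem 1.4]{xie}.

\begin{lem}\label{lemweights}
Let $\omega$ be a holomorphic eigenform. There are positive numbers $t$ and $t_P$, for $P\in X_\omega$, such that
$$\sum_{P\in H\cap X_\omega}t_P=t\qquad\text{for every }H\in\cB.$$
\end{lem}

\begin{proof}
Let $t$ be the integral of $i\omega\wedge\overline\omega$ over the preimage of a general line, so $t>0$. Let $t_P$ be its integral over the pullback of $E_P$. This is positive if $\omega|_{C_P}\neq0$, and zero otherwise. On $Y$, a general line is homologous to $\widetilde H+\sum_{P\in H}E_P$, where $\widetilde H$ is the strict transform. The integral over the pullback of $\widetilde H$ is zero by Lemma \ref{lemnear}.
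\end{proof}

\textbf{For the rest of this section, $\chi$ has full support and the multiplicities are at most $M$.}

\begin{lem}\label{lemmany}
Let $0\neq\omega\in\Omega_1$.
\begin{enumerate}
\item For every $P\in X_\omega$ we have $1\leq b_P\leq d_P-2$.
\item Every line of $\cA$ contains at least $d/(2M^2)$ points of $X_\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\in X_\omega$, so $b_P$ is a positive integer. Choose a coordinate $u$ on $E_P$ such that the lines $H\ni P$ meet $E_P$ at finite points $u_H$. Since $\omega|_{C_P}$ is holomorphic, it has the form
\begin{equation}\label{eqlocal}
q(u)\prod_{H\ni P}(u-u_H)^{b_H-1}\,du,
\end{equation}
where $q$ is a nonzero polynomial. Holomorphy at infinity gives $\deg q+b_P\leq d_P-2$. This proves the first part.

By Lemma \ref{lemweights} and the first part,
$$t\sum_Hb_H=\sum_{P\in X_\omega}t_Pb_P\geq\frac1M\sum_{P\in X_\omega}t_Pd_P=\frac{td}{M}.$$
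Hence $\sum_Hb_H\geq d/M$.

Fix a line $H$, and let $x=|H\cap X_\omega|$. We have $x\geq1$ by Lemma \ref{lemweights}. Let $\widetilde H$ be the strict transform of $H$ in the blow-up of $\P^2$ at $X_\omega$, so $\widetilde H^2=1-x$. The form $\omega$ restricts to zero on every curve in the preimage $K\subset S$ of $\widetilde H$. Let $F$ be its primitive along $K$, as in Remark \ref{remprim}. By uniqueness, $\gamma^*F=\zeta F$. Therefore $F^m$ descends to a nonzero holomorphic function $g$ near $\widetilde H$.

Let $m\beta$ be the order of $g$ along $\widetilde H$. For $P\in H\cap X_\omega$, formula \eqref{eqlocal} shows that $g|_{E_P}$ vanishes at $u_H$ to order at most $m(b_H+\deg q)\leq m(M-2)$. Thus $\beta\leq M-2$.

If another line $H'$ meets $H$ outside $X_\omega$, the order of $g$ along $H'$ is nonnegative and congruent to $mb_{H'}$ modulo $m$. So it is at least $mb_{H'}$. The divisor of $g$ has zero intersection with $\widetilde H$, which gives
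$$\sum_{H'\neq H,\ H'\cap H\notin X_\omega}b_{H'}\leq(x-1)\beta.$$
Adding the lines through the points of $H\cap X_\omega$, we obtain
$$\frac dM\leq\sum_{H'\in\cA}b_{H'}\leq(x-1)(M-2)+x(M-2)\leq2Mx.\qedhere$$
\end{proof}

\begin{defn}
A multiple point $P$ is \emph{active} if the restriction $H^1(S,\C)_\zeta\to H^1(C_P,\C)$ is nonzero.
\end{defn}

The restriction map is $G$-equivariant and defined over $\Q$, so we may replace $\zeta$ by any $\zeta^\sigma$ in this definition. Active points are resonant, and they include $X_\omega$ for every holomorphic eigenform $\omega$. Let $b_P(\sigma)=\sum_{H\ni P}\{\sigma a_H\}$, where braces denote the fractional part. For active $P$ we have $b_P(-\sigma)=d_P-b_P(\sigma)$.

We now compare two active points under all Galois conjugations. Such comparisons were used for Fermat curves by Koblitz and Rohrlich in \cite{kr}.

\begin{lem}\label{lemgalois}
Let $m>2$, and let $P$ and $Q$ be active points. There is no $\sigma\in(\Z/m)^*$ such that $b_Q(\sigma)=1$ and $b_P(\sigma)=d_P-1$.
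\end{lem}

\begin{proof}
Suppose that there is. By Lemma \ref{lemmany} applied to $\chi^\sigma$, every form in $\Omega_\sigma$ restricts to zero on $C_P$. Since $P$ is active, \eqref{eqhodge} gives $\omega'\in\Omega_{-\sigma}$ with $\omega'|_{C_P}\neq0$. Since $b_Q(-\sigma)=d_Q-1$, the same argument at $Q$ gives a nonzero $\omega\in\Omega_\sigma$.

The holomorphic $2$-form $\omega\wedge\omega'$ is $G$-invariant, so it is zero because $S/G$ is rational. The two forms are linearly independent, because $m>2$. By the Castelnuovo--de Franchis theorem (\cite[IV.5]{bhpv}), both are pulled back by a morphism from $S$ to a curve. This morphism is nonconstant on some component of $C_P$, since $\omega'|_{C_P}\neq0$. Hence $\omega|_{C_P}\neq0$, a contradiction.
\end{proof}

\section{Pencils}\label{spencils}

In this section the support of $\chi$ is arbitrary, and the multiplicities are at most $M$.

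\begin{defn}
A \emph{balancing vector} for $\chi$ is a nonzero $y\in\Z^{\cB}$ such that $\sum_{H\in\cB,\,H\ni P}y_H=0$ for every resonant point $P$.
\end{defn}

\begin{lem}\label{lemfew}
If the lines of $\cB$ have at most $r$ distinct values and $m>M^r$, then $\chi$ has a balancing vector.
\end{lem}

\begin{proof}
Let $a^1,\ldots,a^s$ be the values, with $s\leq r$. Each resonant point gives a relation $\sum_jn_ja^j=0$, where $n_j$ counts the lines of value $a^j$ through it. In particular $\sum_jn_j\leq M$. If these rows had rank $s$, then $s$ of them would have a nonzero determinant of absolute value at most $M^s$. That determinant kills every $a^j$, contradicting $m>M^r$. So the rows have a common nonzero integer solution $(y^j)$. Put $y_H=y^j$ when $a_H=a^j$.
\end{proof}

\begin{prop}\label{proppencil}
Suppose that $h(\chi)>0$ and that $\chi$ has a balancing vector. After blowing up $S$, there are a primitive pencil $f$, regular on $U$, a connected branched $G$-cover $C\to\P^1$, and an equivariant lift $S\to C$ of $f$, with the following properties.
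\begin{enumerate}
\item Let $C^\circ\subset C$ be the preimage of $f(U)$. Pullback gives isomorphisms
$$H^1(C^\circ,\C)_\zeta\cong H^1(U',\C)_\zeta,\qquad H^1(C,\C)_\zeta\cong H^1(S,\C)_\zeta.$$
\item The character $\chi$ is not an isolated point of any $\cV_k$.
\item If $m$ is coprime to $(M-1)!$, then $f$ corresponds to a resonance component $R$. This is the only component with $\chi\in T_R$, and $h(\chi)=k_R-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y$ be a balancing vector. We first check that $\sum_Hy_H=0$. If there is an inner line, we add the equations at its resonant points. Otherwise there is a holomorphic eigenform, by \eqref{eqhodge} and Lemma \ref{lemnear}, and we add the equations with the weights $t_P$ of Lemma \ref{lemweights}.

Thus $\Phi=\prod_{H\in\cB}\xi_H^{y_H}$ is a nonconstant rational function, and its divisor on $Y_0$ is supported on $B_0$. Blow up the boundary of $S$ equivariantly so that $\Phi$ becomes a morphism, and let $S\to C$ be its Stein factorization. The curve $C/G$ is dominated by $\P^2$, so it is $\P^1$. The resulting pencil $f$ is primitive, and $\Phi$ factors through it.

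Let $\omega$ be any eigenform. By Lemma \ref{lemnear} and Remark \ref{remprim}, it has a holomorphic primitive near the preimage of $B_0$. That preimage contains the fiber $\Phi^{-1}(0)$. The primitive is locally constant on the nearby fibers, because they are compact. Hence $\omega\wedge d\Phi=0$. As $\omega$ is closed, it is the pullback of a meromorphic form $\alpha$ on $C$. The group $G$ acts on $\alpha$ by a faithful character, so it acts faithfully on $C$.

Every curve contracted by $S\to Y_0$ is vertical for $S\to C$. Over $B_0$ this holds because $\omega$ restricts to zero on the curve, and elsewhere because $\Phi$ is regular. Therefore $f$ is a morphism on $Y_0$.

If $\alpha$ has a pole at a point, then $\omega$ has poles along the whole fiber over it. So that point lies outside $C^\circ$, and the pole is simple. Moreover, $\alpha$ is holomorphic if $\omega$ is. By \eqref{eqhodge} and its analogue for $C$, this proves the first part.

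Let $\Sigma$ be the branch locus of $C\to\P^1$, and let $\Sigma_\infty=\P^1\setminus f(U)$. Computing an Euler characteristic, we get
\begin{equation}\label{eqdim}
h(\chi)=|\Sigma\cup\Sigma_\infty|-2.
\end{equation}
The set $\Sigma_\infty$ contains a point over $\Phi=0$ and a point over $\Phi=\infty$. We choose the coordinate on $\P^1$ so that they are $0$ and $\infty$.

For $\tau\in\C^*$, let $\chi_\tau$ be the product of $\chi$ with the pullback by $f:U\to\C^*$ of the character with monodromy $\tau$. This twist does not change the local monodromies on $\P^1$ outside $\Sigma_\infty$. When $\tau$ is a root of unity, pulling back from the corresponding cover of $f(U)$ gives $h(\chi_\tau)\geq h(\chi)$, by \eqref{eqdim}. The $\cV_k$ are Zariski closed, so the inequality holds for all $\tau$. This proves the second part.

For the third part, suppose that $z\in\Sigma\setminus\Sigma_\infty$. Let $k>1$ be the ramification index of $C$ over $z$, a divisor of $m$. The member of the pencil over $z$ has a component $D$ that meets $U$. Its multiplicity is divisible by $k$, since $U'\to U$ is unramified. The curve $D$ passes through a base point $P$, and $f$ restricts to a nonconstant map on the exceptional curve over $P$ in $Y_0$, say of degree $e$. This map has a point of ramification index at least $k$ over $z$. It has at most $M$ points over $\{0,\infty\}$, since these lie on lines of $\cA$. The Riemann--Hurwitz formula gives
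$$2e-2\geq(2e-M)+(k-1),$$
so $k\leq M-1$. This contradicts the hypothesis on $m$.

Hence $\Sigma\subset\Sigma_\infty$, and $|\Sigma_\infty|=h(\chi)+2\geq3$. So $f$ corresponds to a resonance component $R$ with $\chi\in T_R$ and $h(\chi)=k_R-2$. If also $\chi\in T_{R'}$, then some eigenform is pulled back from a cover of the base of the pencil of $R'$. It is pulled back from $C$ as well, so the two primitive pencils coincide.
\end{proof}

\section{The number of monodromy eigenvalues}\label{svalues}

\subsection{Full support case}

We use two standard facts about ultraproducts over a nonprincipal ultrafilter on $\mathbb N$ (see \cite{ck}). An ultraproduct of finite sets whose sizes tend to infinity is uncountable. If an internal set, that is, an ultraproduct of subsets, is covered by countably many internal sets, then it is covered by finitely many of them.

\begin{proof}[Proof of Theorem \ref{thvalues}]
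Suppose that there is a sequence $(\cA_i,\chi_i)$ satisfying the hypotheses, whose numbers of distinct values tend to infinity. Then the orders $m_i$ tend to infinity. Let $d_i=|\cA_i|$ and $c=1/(2M^2)$. There are no inner lines, so each $\chi_i$ has a holomorphic eigenform. By Lemma \ref{lemmany}, applied to $\chi_i$ or its inverse, every line of $\cA_i$ contains at least $cd_i$ active points.

We pass to the ultraproduct. From now on, lines and active points are sequences of lines and active points, modulo the ultrafilter. Each point lies on at most $M$ lines. Each line $H$ has a nonzero value $a_H$ in the ultrapower $\Lambda$ of $\Q/\Z$, and the set of values is uncountable. Let $v_H$ be the image of $a_H$ in $V=\Lambda\otimes\Q$. The kernel of $\Lambda\to V$ is the torsion subgroup $\Q/\Z$, which is countable. We will reach a contradiction by showing that the $v_H$ span a finite-dimensional space.

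\medskip\noindent\emph{Step 1: limits of Galois orbits.}
Let $J$ be a finite set of lines. Push forward the uniform probability measure on $(\Z/m_i)^*$ by
$$\sigma\longmapsto(\sigma a_{H,i})_{H\in J}\in(\R/\Z)^J,$$
and let $\nu_J$ be the weak limit along the ultrafilter. If $a\in\Q/\Z$ has order $n$ dividing $m_i$, the average of $e^{2\pi i\sigma a}$ is $\mu(n)/\varphi(n)$, where $\mu$ and $\varphi$ are the M\"obius and Euler functions. This tends to zero as $n\to\infty$. So the Fourier coefficient of $\nu_J$ at $k\in\Z^J$ vanishes unless $\sum k_Hv_H=0$. Hence $\nu_J$ is invariant under the subtorus
$$T_J=\Big\{x \;\Big|\; k\cdot x=0\text{ whenever }\sum k_Hv_H=0\Big\}.$$

Call $x\in\supp\nu_J$ \emph{regular} if none of its coordinates is zero. Almost every $x$ is regular. Indeed, $x_H$ is uniformly distributed if $v_H\neq0$, and it has the same finite order as $a_H$ if $v_H=0$.

If $J$ contains the lines through an active point $P$, let $b_P(x)=\sum_{H\ni P}\{x_H\}$. This function is continuous near a regular point, and integer-valued on the Galois orbits and on $\supp\nu_J$. Every neighborhood of a point of $\supp\nu_J$ meets the Galois orbit for almost all $i$. So Lemma \ref{lemgalois} gives, for active $P$ and $Q$,
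\begin{equation}\label{eqforbid}
\text{there is no regular $x$ with $b_Q(x)=1$ and $b_P(x)=d_P-1$.}
\end{equation}

Call an active point $Q$ \emph{extremal} if $b_Q=1$ on a set of positive measure. This does not depend on the set $J$ containing the lines through $Q$. By the symmetry $x\mapsto-x$, it is equivalent to ask that $b_Q=d_Q-1$ on a set of positive measure. If extremal points exist, fix one, $Q$, and let $W\subset V$ be the span of the $v_H$ with $H\ni Q$. Otherwise let $W=0$.

\medskip\noindent\emph{Step 2: points of multiplicity at most four.}
We claim that if $P$ is active, $d_P\leq4$, $H\ni P$ and $v_H\notin W$, then there is another line $H'\ni P$ with $v_{H'}\in\Q^*v_H+W$.

Suppose not. Let $J$ consist of the lines through $P$ or $Q$, and choose a regular $x$ with $b_Q(x)=1$. If there is no $Q$, take only the lines through $P$, and any regular $x$. Let $T'\subset T_J$ be the subtorus defined by all $k$ with $\sum_{H'} k_{H'}v_{H'}\in W$. Then $x+T'\subset\supp\nu_J$. On this coset, the coordinates with $v_{H'}\in W$ are constant, so $b_Q=1$. Coordinates whose images in $V/W$ are linearly independent are independent and uniformly distributed.

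Call a line through $P$ \emph{free} if its image in $V/W$ is nonzero. The images of the free lines add up to zero, and that of $H$ is not proportional to any other. So there are three or four free lines.

Suppose that there are three. Their images span a plane, so on $x+T'$ their coordinates are constrained only by $\sum_{H'\ni P}x_{H'}=0$. If $d_P=3$, we set all three equal to $2/3$. If $d_P=4$ and the remaining coordinate is $\theta\in(0,1)$, we set all three equal to $1-\theta/3$. In both cases we get a regular point with $b_P=d_P-1$.

Suppose that there are four. On $x+T'$, the function
$$b_P-2=\sum_{H'\ni P}\Big(\{x_{H'}\}-\frac12\Big)$$
has mean zero. The term of $H$ is orthogonal to the other three, so the function is not zero almost everywhere. At regular points it takes values in $\{-1,0,1\}$. Hence it takes the value $1$ at some regular point, where $b_P=d_P-1$.

If $Q$ exists, we have contradicted \eqref{eqforbid}. If not, we have shown that $P$ is extremal, again a contradiction. This proves the claim.

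\medskip\noindent\emph{Step 3: counting lines.}
Call a line of $\cA_i$ \emph{good} if it contains at most $cd_i/2$ points of multiplicity at least five. A good line contains at least $cd_i/2$ active points of multiplicity at most four.

Let $H$ be a good line of the ultraproduct with $v_H\notin W$. The preimage of $\Q^*v_H+W$ in $\Lambda$ is countable. By Step 2, each active point on $H$ of multiplicity at most four lies on another line with value in this countable set. These points form an internal set, so a finite set $F_H$ of such values suffices. Therefore, for almost all $i$, at least $cd_i/2$ lines have their value in $F_H$. The sets $F_H$ of lines whose images in $V/W$ are not proportional are disjoint. So the good lines give at most $2/c$ directions in $V/W$, and their vectors $v_H$ span a finite-dimensional space $W'$.

By $(*_M)$, the number of lines of $\cA_i$ that are not good is at most
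$$M\cdot\frac{d_i^2}{8M^5}\cdot\frac{2}{cd_i}=cd_i.$$
Each of them contains at least $cd_i$ active points, so it contains one at which all the other lines are good. The values at that point add up to zero. Hence $v_H\in W'$ for every line $H$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thisolated}]
Isolated points of $\cV_k$ have finite order by \cite{acm}. Let $N(M)=M^{r(M)}$. A point of $\cV_k$ with full support and larger order has a balancing vector, by Theorem \ref{thvalues} and Lemma \ref{lemfew}. By Proposition \ref{proppencil}, it is not isolated.
\end{proof}

\begin{rem}
By Lemma \ref{lemfew} and Proposition \ref{proppencil}, an isolated point always has order at most $M^d$. So the condition on points of multiplicity at least five could be dropped from Theorem \ref{thisolated} if complex arrangements with bounded multiplicities had only $o(d^2)$ such points. By duality, this is a complex version of a problem of Erd\H os on lines through many points; see \cite{triples} for the real plane.
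\end{rem}

\subsection{Prime order case}

When the support is not full, eigenforms may have poles over inner lines, and Lemma \ref{lemgalois} gives no information about them. Instead we use the following theorem of Coleman, Tamagawa and Tzermias on the non-hyperelliptic quotients of Fermat curves.

\begin{theorem}[\cite{ctt}]\label{thctt}
Let $m\geq11$ be prime, and let $a,b,c$ be nonzero and pairwise distinct modulo $m$, with $a+b+c\equiv0$. Let $D$ be the smooth projective model of $w^m=u^a(1-u)^b$, and let $x_0\in D$ be the point over $u=0$. If $x\in D$ and $x-x_0$ is torsion in the Jacobian of $D$, then $x$ lies over $0$, $1$ or $\infty$.
\end{theorem}

\begin{prop}\label{propprime}
Let $\cA$ have points of multiplicity at most four, and let $\chi$ have prime order $m\geq11$. If $h(\chi)>0$ and $H^1(S,\C)_\zeta=0$, then the lines of $\cB$ have at most $96$ distinct values.
\end{prop}

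\begin{proof}
The nontrivial characters of $G$ are Galois conjugate, and $S/G$ is rational. Hence $H^1(S,\C)=0$. Since $h(\chi)>0$, the group $G$ acts nontrivially on the space of homologically trivial rational boundary divisors. So there is a nonzero such divisor $Z$ with $\sum_{g\in G}gZ=0$. After multiplying by an integer, $Z$ is the divisor of a nonconstant function $\psi$.

Let $Y_0'$ be the normalization of $Y_0$ in $U'$. The map $Y_0'\to Y_0$ is unramified outside $B_0$. The divisor of $\psi$ on $Y_0'$ has no $G$-invariant component, so it lies over the inner lines. Each inner line has $m$ disjoint lifts. Let $\mathcal I$ be the set of inner lines having a lift that occurs in this divisor.

Choose a lift $L$ whose coefficient has the largest absolute value. The line below it meets the lines of $\cB$ in $n\geq|\cB|/3$ points, and $L^2=1-n$. Each other line of $\mathcal I$ has at most one lift meeting $L$, and that lift meets it once. The divisor of $\psi$ has zero intersection with $L$, so $n-1\leq|\mathcal I|-1$. Thus $|\mathcal I|\geq|\cB|/3$.

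Let $P$ be a point where a line of $\mathcal I$ meets a line of $\cB$. If exactly two lines of $\cB$ pass through $P$, their values are opposite. Otherwise three do, together with exactly one line of $\mathcal I$. In that case $C_P$ is a cyclic cover of $\P^1$ of degree $m$ with three branch points. The divisor of $\psi|_{C_P}$ is $\sum_j n_j\gamma^jx$, where $x$ is not a ramification point, the $n_j$ are not all zero, and $\sum_jn_j=0$.

The ring $\Z[\zeta]$ acts on the Jacobian of $C_P$, and its nonzero element $\sum_jn_j\zeta^j$ kills $x-x_0$, where $x_0$ is a ramification point. So $x-x_0$ is torsion. By Theorem \ref{thctt}, the three values at $P$ have the form $a,a,-2a$.

Now let $H\in\cB$. A resonant point lies on at most two inner lines, so $H$ meets the lines of $\mathcal I$ in at least $|\cB|/6$ points. Each of these lies on another line of value $a_H$, $-a_H$, $-2a_H$ or $-a_H/2$, where division is taken in $\frac1m\Z/\Z$. One of these four values is therefore taken by at least $|\cB|/24$ lines. At most $24$ values have this property, so there are at most $96$ possibilities for $a_H$.
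\end{proof}

\begin{proof}[Proof of Theorem \ref{thcomb}]
Let $N=4^{\max(r(4),96)}$. If $\chi\in T_R$, pulling back from the base of the pencil gives $h(\chi)\geq k_R-2>0$. So we may assume that $h(\chi)>0$.

If $H^1(S,\C)_\zeta\neq0$, then $\chi$ has nonzero first cohomology on the complement of $\cB$. By Theorem \ref{thvalues} applied to $\cB$, there are at most $r(4)$ values. If $H^1(S,\C)_\zeta=0$, then the support is not full, by Lemma \ref{lemnear}. So $m$ is prime, and there are at most $96$ values by Proposition \ref{propprime}.

In both cases Lemma \ref{lemfew} gives a balancing vector. Since $m$ is coprime to $6$, the third part of Proposition \ref{proppencil} finishes the proof.
\end{proof}

\section{Applications}

In this section $\cA$ has points of multiplicity at most four, and $N$ is the constant in the proof of Theorem \ref{thcomb}. The congruence cover $U_n\to U$ is the cover with deck group $H_1(U,\Z/n)$, and the Hirzebruch surface $X_n$ is a smooth projective model of $U_n$. Their first Betti numbers are polynomial periodic in $n$ (\cite{hironaka}). It is not known in general whether they are combinatorial.

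\subsection{Congruence covers}

\begin{cor}
For every prime $p>N$,
$$b_1(U_p)=d-1+\sum_R(k_R-2)\big(p^{k_R-1}-1\big),$$
where $R$ runs over the resonance components of $\cA$.
\end{cor}

\begin{proof}
We have $b_1(U_p)=\sum_{\chi^p=1}h(\chi)$. The trivial character contributes $d-1$. Each $T_R$ contains $p^{k_R-1}-1$ characters of order $p$, and Theorem \ref{thcomb} gives the result.
\end{proof}

\subsection{Hirzebruch surfaces}

\begin{cor}
If every prime factor of $n$ is greater than $N$, then
$$b_1(X_n)=\sum_R\Big((k_R-2)\,n^{k_R-1}-k_R\,n^{k_R-2}+2\Big).$$
In particular, the irregularity of $X_n$ is determined by the intersection lattice.
\end{cor}

\begin{proof}
For a resonance component $R$ with pencil $f$, let $C_{R,n}$ be the smooth projective model of the cover of $f(U)$ with deck group $H_1(f(U),\Z/n)$. By the Riemann--Hurwitz formula, $b_1(C_{R,n})$ is the summand in the statement. Pullback gives a map
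$$\bigoplus_RH^1(C_{R,n},\C)\longrightarrow H^1(X_n,\C),$$
which is equivariant for $H_1(U,\Z/n)$ and injective on each summand. We check that it is bijective on each eigenspace. The invariant parts are zero.

Let $\chi\neq1$ with $\chi^n=1$. Its order is greater than $N$ and coprime to $6$. The corresponding eigenspace of the target is $H^1(S,\C)_\zeta$, where $S$ is the cyclic cover of Section \ref{sscover}. If this space is zero, so is the eigenspace of each summand. Otherwise, Theorem \ref{thvalues} applied to the support of $\chi$, together with Lemma \ref{lemfew}, gives a balancing vector. By Proposition \ref{proppencil}, the character lies in exactly one $T_R$, and the eigenspace of that summand maps isomorphically onto $H^1(S,\C)_\zeta$.
\end{proof}

\end{document}
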